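# Weak–strong uniqueness for compressible multi-fluid flows with merely bounded densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weak–strong uniqueness and stability for the three-dimensional viscous bi-fluid system with algebraic closure, without any regularity assumption on the densities of the reference solution. These densities need only be bounded and measurable, so sharp interfaces and vacuum are allowed. The reference velocity is Lipschitz in space, and the competitor is any renormalized finite-energy weak solution. The theorem covers all adiabatic exponents $\gamma^\pm>1$. It extends to any number of densities, to non-monotone pressures and to density-dependent viscosities.

## 1. Introduction

The bi-fluid system with algebraic closure is
$$
\begin{gathered}
\partial_tR+\operatorname{div}(Ru)=0,\qquad \partial_tQ+\operatorname{div}(Qu)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P=\operatorname{div}\mathbb S(\nabla u),\\
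\rho=R+Q,\quad R=\alpha\varrho_+,\quad Q=(1-\alpha)\varrho_-,\quad P=\varrho_+^{\gamma^+}=\varrho_-^{\gamma^-}.
\end{gathered}\tag{1.1}
$$
Here $\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda\operatorname{div}u\,\mathbb I$, with $\mu>0$ and $2\mu+3\lambda\ge0$.

### Previous results

Li, Lukáčová-Medvid'ová, Pokorný and Zatorska [1] established weak–strong uniqueness for (1.1). They compare the weak solutions of Novotný and Pokorný [2], for which $\gamma^+\ge 9/5$ and $Q\le\bar aR$, with the vacuum-free strong solutions of Piasecki and Zatorska [3]. Their proof uses Lipschitz bounds on the strong densities and volume fraction, and an $L^2_tL^\infty_x$ bound on the strong acceleration [1, Remark 2.6]. As noted in [6] for a related model, such bounds do not follow from the maximal regularity class alone.

Other closures are treated in [4, 5, 6]. For one fluid, weak–strong uniqueness is proved in [7, 8], with extensions to non-monotone pressures [9] and to vacuum [10]. All these results require derivatives of the reference density.

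For discontinuous densities, the uniqueness theorems of Hoff [11] and of Danchin, Fanelli and Paicu [12] impose extra regularity on both solutions. Pescatore and Violini [13] recently proved uniqueness for one fluid on $\mathbb T^2$ with bounded densities. Their competitor must satisfy the energy equality and $\operatorname{div}u\in L^1_tL^\infty_x$, so its density is bounded. The preprint [14], whose text I could not consult, concerns measurable equilibria of two-fluid systems according to its title.

### What is new

Theorem 1 below improves [1, Theorems 2.1 and 5.1] in four ways.

1. The reference densities are only bounded and measurable, and they may vanish. The competitor has only the energy bounds and the renormalization property.
2. All $\gamma^\pm>1$ are allowed. Neither a comparison between $R$ and $Q$ nor square integrability of the weak densities is needed.
3. No monotonicity of the pressure or convexity of the energy is used. The viscosities may depend on the densities.
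4. In the range of exponents of [1], every strong solution in the class of [3] is covered, with no additional regularity.

To my knowledge, item 1 is new even for the single-fluid isentropic Navier–Stokes equations. We assume that the reference velocity is Lipschitz, so our theorem does not contain that of [13]. We do not treat measure-valued solutions.

### Method

With discontinuous densities, the usual relative energy obeys no linear Gronwall estimate (Section 6.4). We therefore deform the reference solution so that it follows the particles of the weak solution.

The weak velocity need not have a Lipschitz flow. We construct a bi-Lipschitz map that follows its trajectories outside a bad set. On a time interval of length $\tau$, the measure of this set is at most $C\tau$ times the relative dissipation. Errors of order one on the bad set can then be absorbed by viscosity.

The construction builds on the Lusin–Lipschitz estimates for flows of Crippa and De Lellis [15]. Comparison of corresponding particles is used in [11, 13]. Relative entropies with shifted or corrected reference solutions appear in [16, 17].

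## 2. Statement of the results

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain and $V=H^1_0(\Omega;\mathbb R^3)$, or let $\Omega=\mathbb T^3$ and $V=H^1(\mathbb T^3;\mathbb R^3)$. In the first case velocities are extended by zero. In the second case functions are periodic on $\mathbb R^3$, deformations have the form "identity plus periodic", and statements about $\Omega^c$ are void. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $L^pL^q$ for the space-time spaces.

For $z\in\mathbb R^N$ put $|z|=\sum_i|z_i|$. We consider densities $z=(z_1,\dots,z_N)\in[0,\infty)^N$, with total density $\rho=|z|$, and the system
$$
\partial_tz_i+\operatorname{div}(z_iu)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(z)=\operatorname{div}\mathbb S(z,\nabla u).\tag{2.1}
$$
We make three assumptions.

**(H1)** $P$ and $H\ge0$ are locally Lipschitz on $[0,\infty)^N$, and $\frac{d}{dJ}[JH(z/J)]=-P(z/J)$ for $J>0$.

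**(H2)** For some set of states $\mathcal O\subset[0,\infty)^N$ and some $\gamma\in(1,2]$,
$$|z|^\gamma+|P(z)|\le C(1+H(z))\qquad(z\in\mathcal O).$$
If $H$ grows faster than quadratically, take $\gamma=2$.

**(H3)** $\mathbb S(z,F)$ is linear in $F$, with coefficients that are bounded and locally Lipschitz in $z$. There is $\nu>0$ such that $\int_\Omega\mathbb S(z(x),\nabla w):\nabla w\ge\nu\|\nabla w\|_2^2$ for all measurable $z$ and all $w\in V$.

Newtonian stresses with bounded, locally Lipschitz viscosities satisfy (H3) if $\mu(z)\ge\nu$ and $2\mu(z)+3\lambda(z)\ge0$.

**Weak solutions.** Put $E(t)=\int_\Omega\frac12\rho|u|^2+H(z)$ and $\beta(f)=f/(1+f)$. A *weak solution* is a pair $(z,u)$, with $z$ valued in $\mathcal O$, $u\in L^2(0,T;V)$, and initial data $(z,u)(0)$ of finite energy, that has the following property. There is a set $\mathcal T\subset[0,T)$ of full measure, containing $0$, such that for all $t\in\mathcal T$
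$$
\mathfrak d(t):=E(0)-E(t)-\int_0^t\!\!\int\mathbb S(z,\nabla u):\nabla u\ \ge0,\tag{2.2}
$$
$$
\Big[\int z_i\phi\Big]_0^t=\int_0^t\!\!\int z_i(\partial_t\phi+u\cdot\nabla\phi),\tag{2.3}
$$
$$
\Big[\int\beta(z_i)\phi\Big]_0^t=\int_0^t\!\!\int\beta(z_i)(\partial_t\phi+u\cdot\nabla\phi)+\beta(z_i)^2\phi\operatorname{div}u,\tag{2.4}
$$
$$
\Big[\int\rho u\cdot\varphi\Big]_0^t=\int_0^t\!\!\int\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+P(z)\operatorname{div}\varphi-\mathbb S(z,\nabla u):\nabla\varphi.\tag{2.5}
$$
The test functions are $\phi\in C^1([0,T]\times\overline\Omega)$ and $\varphi\in C_c^1([0,T]\times\Omega;\mathbb R^3)$.

Identity (2.4) is the usual renormalized continuity equation, required here only for the function $\beta$. It follows from (2.3) when $z\in L^2L^2$, by the DiPerna–Lions commutator lemma [18].

**Lipschitz solutions.** A *Lipschitz solution* is a pair
$$r\in L^\infty((0,T)\times\Omega;[0,\infty)^N),\qquad v\in C([0,T]\times\overline\Omega)\cap L^2(0,T;V)$$
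that satisfies, in distributions and with $\dot v=\partial_tv+v\cdot\nabla v$,
$$
\partial_tr_i+\operatorname{div}(r_iv)=0,\qquad |r|\dot v=\operatorname{div}\big(\mathbb S(r,\nabla v)-P(r)\mathbb I\big),\tag{2.6}
$$
and has the regularity
$$
\nabla v\in L^pL^\infty,\qquad \dot v\in L^pL^3\cap L^mL^q,\qquad m=\frac2{3-\gamma},\quad q=\frac3{\gamma-1}.\tag{2.7}
$$
Here $p=2$ if $\gamma\ge3/2$, and $p$ is any exponent larger than $2$ if $\gamma<3/2$.

For $\gamma=2$, condition (2.7) is simply $\nabla v\in L^2L^\infty$ and $\dot v\in L^2L^3$. Since $v$ is Lipschitz, $r(t)$ is the push-forward of $r(0)$ by the flow of $v$, and $r\in C([0,T];L^2)$.

We measure the distance between the two solutions by
$$
\mathcal E(t)=\int_\Omega\Big(\tfrac12\rho|u-v|^2+\min\{1,|z-r|^2\}\,(1+H(z))\Big)dx+\mathfrak d(t).
$$

**Theorem 1.** *Assume (H1)–(H3). Let $(r,v)$ be a Lipschitz solution on $[0,T]$ and let $\bar E>0$. There is a nondecreasing function $\omega$, with $\omega(0)=\omega(0+)=0$, such that*
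$$
\sup_{t\in\mathcal T}\mathcal E(t)+\int_0^T\|u-v\|_{H^1}^2\,dt\le\omega(\mathcal E(0))\tag{2.8}
$$
*for every weak solution with $E(0)\le\bar E$ and, on the torus, $\int\rho(0)\ge1/\bar E$. In particular, if the initial densities and momenta agree, then $(z,u)=(r,v)$ almost everywhere.*

*If in addition $r,v\in L^\infty W^{1,3}$ and $v\in L^2W^{2,3}$, one can take $\omega(s)=Cs$.*

The strong solutions of [3] on a bounded $C^2$ domain satisfy
$$
v\in W^{1,p_0}L^{q_0}\cap L^{p_0}W^{2,q_0},\quad r\in L^\infty W^{1,q_0},\quad \inf|r|>0,\qquad \tfrac2{p_0}+\tfrac3{q_0}<1.\tag{2.9}
$$

**Corollary 2.** *For all $\gamma^\pm>1$, Theorem 1 applies to (1.1) with $z=(R,Q)$ and $\gamma=\min\{2,\gamma^+,\gamma^-\}$. For weak solutions with $Q\le\bar aR$, it also applies with $\gamma=\min\{2,\gamma^+\}$. If $\gamma\ge3/2$, every solution in the class (2.9) is a Lipschitz solution, and (2.8) holds for it with linear $\omega$.*

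Equality of $(R,Q)$ gives equality of $\varrho_\pm$. It gives equality of $\alpha$ wherever $\alpha$ is determined, that is, outside vacuum.

Section 6.3 constructs non-stationary Lipschitz solutions with arbitrary measurable layered densities.

## 3. A bi-Lipschitz flow for the weak solution

We write $\mathcal M$ for the Hardy–Littlewood maximal operator. For $w\in W^{1,1}_{\rm loc}(\mathbb R^3)$ we use the classical inequality (see [15])
$$
|w(x)-w(y)|\le C|x-y|\big(\mathcal M|\nabla w|(x)+\mathcal M|\nabla w|(y)\big),\tag{3.1}
$$
valid for $x,y$ outside a null set.

We also use Kirszbraun's theorem: a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same Lipschitz constant.

**Proposition 3.** *There are $\kappa,C>0$, depending only on $\Omega$, with the following property. Let $(z,u)$ be a weak solution on $(0,\tau)$. Let $\ell=\ell(t)\ge0$ satisfy $\|\ell\|_{L^2(0,\tau)}\le\kappa/\sqrt\tau$, and put*
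$$h=(|\nabla u|-\ell)_+,\qquad\delta=\int_0^\tau\|h\|_2^2\,dt.$$
*Then there are a measurable set $G\subset\Omega$ and a map $Y:[0,\tau]\times\mathbb R^3\to\mathbb R^3$ such that:*

*(a) $Y(0,y)=y$, $Y(t,y)=y$ for $y\in\Omega^c$, and*
$$
\|\partial_tY(\cdot,y)-\partial_tY(\cdot,y')\|_{L^2(0,\tau)}\le\frac{|y-y'|}{10\sqrt\tau}.\tag{3.2}
$$

*(b) $|\Omega\setminus G|\le C\tau\delta$, and $\partial_tY=u(t,Y)$ a.e. on $(0,\tau)\times G$.*

*(c) For each $t\in\mathcal T\cap[0,\tau]$ and a.e. $y\in G$,*
$$z(t,Y(t,y))\det\nabla Y(t,y)=z(0,y).$$

Before the proof we record some consequences of (a) and (b). The map $Y_t=Y(t,\cdot)$ satisfies $\operatorname{Lip}(Y_t-\mathrm{id})\le1/10$. It is therefore a bi-Lipschitz homeomorphism of $\mathbb R^3$ and of $\Omega$, and $J:=\det\nabla Y\in[\frac12,2]$. By (3.2),
$$
\int_0^\tau|\nabla\partial_tY(t,y)|^2\,dt\le C/\tau\quad\text{for a.e. }y.\tag{3.3}
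$$
Hence $b:=\partial_tY\circ Y_t^{-1}$ belongs to $L^2H^1$. Gradients of Sobolev functions agree a.e. on the set where the functions agree. Together with Jacobi's formula, this gives
$$
\partial_tJ=J\,(\operatorname{div}b)\circ Y,\qquad \nabla b=\nabla u\ \text{ a.e. on }Y_t(G).\tag{3.4}
$$

**Proof.** *Step 1: pointwise bounds.* Let $u_\eta(t,x)$ be the average of $u(t)$ over the ball $B_\eta(x)$. Put
$$g=\mathcal Mh+\mathcal M\mathcal Mh,\qquad k=C_1(\ell+g),$$
where $C_1=C_1(\Omega)$ is large. The function $g$ is lower semicontinuous in $x$, and $\iint g^2\le C\delta$.

Since $\mathcal M|\nabla u|\le\ell+\mathcal Mh$, we have $|\operatorname{div}u_\eta|\le k$. Averaging (3.1) over two balls gives, for a.e. $t$ and all $x,y$,
$$
|u_\eta(t,x)-u_{\eta'}(t,y)|\le\big(k(t,x)+k(t,y)\big)\big(|x-y|+\eta+\eta'\big).\tag{3.5}
$$
Thus $\lim_{\eta\to0}u_\eta$ exists wherever $k<\infty$. We take this limit as the representative of $u$. At such points (3.5) also holds with $\eta$ or $\eta'$ equal to zero.

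If $k(t,x)<\infty$ and $y\in\Omega^c$, then
$$
|u(t,x)|\le k(t,x)|x-y|.\tag{3.6}
$$
To see this, take $d>|x-y|$. The set $B_d(y)\setminus\Omega$ lies in $B_{2d}(x)$, has measure at least $c(\Omega)d^3$, and $u$ vanishes a.e. on it. Average (3.1) over this set and over $B_\eta(x)$. This gives $|u_\eta(t,x)|\le C(d+\eta)(\ell+g(t,x))$. Now let $\eta\to0$ and $d\downarrow|x-y|$.

*Step 2: most trajectories are good.* Set $\kappa=1/(200C_1)$. Call a continuous curve $\xi$ *good* if $\int_0^\tau g(t,\xi(t))^2dt\le\kappa^2/\tau$. A good curve satisfies
$$
\|k(\cdot,\xi)\|_{L^2(0,\tau)}\le\frac1{100\sqrt\tau},\qquad\int_0^\tau k(t,\xi(t))\,dt\le\frac1{100}.\tag{3.7}
$$

Let $X^\eta$ be the flow of $u_\eta\in L^2(0,\tau;C_b^1)$, and put
$$\zeta(t,y)=\int_0^tg(s,X^\eta(s,y))^2\,ds.$$
For fixed $\eta$ the Jacobian of $X^\eta$ is bounded below. So $\zeta(\cdot,y)$ is finite and continuous for a.e. $y$.

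As long as $\zeta(t,y)\le\kappa^2/\tau$, the bounds (3.7) hold on $(0,t)$, and therefore $\det\nabla X^\eta(t,y)\ge1/2$. Consequently
$$
\frac{\kappa^2}\tau\,\big|\{y\in\Omega:X^\eta(\cdot,y)\text{ is not good}\}\big|
\le\int_0^\tau\!\!\int_{\{\zeta(t,y)\le\kappa^2/\tau\}}g(t,X^\eta)^2\,dy\,dt\le2\iint g^2\le C\delta.
$$
Let $G$ be the set of $y\in\Omega$ for which $X^{1/n}(\cdot,y)$ is good for infinitely many $n$. By Fatou's lemma, $|\Omega\setminus G|\le C\tau\delta$.

Fix $y\in G$. By (3.5), (3.7) and Gronwall's lemma, the good curves $X^{1/n}(\cdot,y)$ converge uniformly to a curve $\xi_y$. This curve is good, by lower semicontinuity of $g$ and Fatou's lemma. Using (3.5) with $\eta'=0$, we pass to the limit in the integral equation and obtain
$$\xi_y(t)=y+\int_0^tu(s,\xi_y(s))\,ds.$$

*Step 3: extension.* For $y\in\Omega^c$ put $\xi_y\equiv y$. For $y,y'\in G\cup\Omega^c$, inequalities (3.5)–(3.7) give
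$$|\dot\xi_y-\dot\xi_{y'}|\le k_{y,y'}(t)\,|\xi_y-\xi_{y'}|,\qquad\|k_{y,y'}\|_{L^2(0,\tau)}\le\frac1{50\sqrt\tau}.$$
Gronwall's lemma yields $|\xi_y-\xi_{y'}|\le2|y-y'|$. Hence $y\mapsto\dot\xi_y\in L^2(0,\tau;\mathbb R^3)$ is Lipschitz with constant $1/(25\sqrt\tau)$.

Extend this map by Kirszbraun's theorem. On the torus, first embed $\mathbb T^3$ in $\mathbb R^6$ as a product of circles; this preserves periodicity and costs a factor $\pi/2$. Let $\partial_tY$ be the extension, and set $Y(0,y)=y$. This proves (a) and (b).

*Step 4: the densities.* Let $\theta=\beta(z_i)$, extended by zero, and let $\theta_n$ be its mollification in $x$. By (2.4), $\theta_n$ agrees on $\mathcal T$ with an absolutely continuous $C^1$-valued function of time. Since $\theta$ is bounded and $u\in L^2H^1$, the commutator lemma [18] gives
$$\partial_t\theta_n+u\cdot\nabla\theta_n\to-\theta(1-\theta)\operatorname{div}u\quad\text{in }L^1((0,\tau)\times\Omega).$$
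Integrate along the curves $Y(\cdot,y)$ with $y\in G$. The maps $Y_t$ are uniformly bi-Lipschitz, so we can pass to the limit in $L^1(G)$. For $t\in\mathcal T$ and a.e. $y\in G$ we get
$$
\theta(t,Y(t,y))=\theta(0,y)-\int_0^t\big[\theta(1-\theta)\operatorname{div}u\big](s,Y(s,y))\,ds.
$$
By (3.4), $\beta(z_i(0,y)/J(t,y))$ solves the same integral equation. Both solutions take values in $[0,1]$, and $(\operatorname{div}u)(\cdot,Y(\cdot,y))$ is integrable for a.e. $y$. They coincide by Gronwall's lemma. Since $\beta$ is injective, (c) follows. ∎

## 4. The deformed reference solution

From now on, $C$ may depend on $\Omega$, $T$, $\bar E$, the constitutive functions and $(r,v)$. It does not depend on the weak solution or on the parameters $\varepsilon,\tau$ below.

Let $\Lambda_0(t)=1+\|\nabla v(t)\|_\infty+\|\dot v(t)\|_3$ on $(0,T)$, extended by zero. Define
$$
\Lambda=\Lambda_0\quad\text{if }\gamma\ge\tfrac32,\qquad \Lambda=\big(\mathcal M(\Lambda_0^p)\big)^{1/p}\quad\text{if }\gamma<\tfrac32,
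$$
where $\mathcal M$ now acts in time. In both cases $\Lambda\ge\Lambda_0$ and $\Lambda\in L^2(0,T)$. In the second case this uses $p>2$ and the weak $L^1$ bound for $\mathcal M$.

The Coifman–Rochberg theorem [19] states that $(\mathcal Mf)^\vartheta$ is an $A_1$ weight whenever $0<\vartheta<1$ and $\mathcal Mf$ is finite a.e. Thus, if $\gamma<3/2$, every interval $I$ satisfies
$$
\frac1{|I|}\int_I\Lambda^2\le C\operatorname*{ess\,inf}_I\Lambda^2\le C\Big(\frac1{|I|}\int_I\Lambda\Big)^2.\tag{4.1}
$$

Let $\varepsilon\in(0,1)$ be small, to be fixed later. Choose $\tau_*>0$ such that
$$
\|\Lambda\|_{L^2(I)}+\|\dot v\|_{L^m(I;L^q)}\le\varepsilon\tag{4.2}
$$
for every interval $I\subset[0,T]$ of length at most $\tau_*$.

We work on one such interval, with left endpoint in $\mathcal T$, and translate it to $[0,\tau]$. Since $\Lambda\ge1$, we have $\tau\le\varepsilon^2$. Identities (2.3)–(2.5) remain valid, and hence so does Proposition 3. The energy balance becomes
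$$
[E+\mathfrak d]_0^t=-\int_0^t\!\!\int\mathbb S(z,\nabla u):\nabla u,\qquad\mathfrak d\ge0,\tag{4.3}
$$
where $\mathfrak d(0)$ may now be positive. We write $z_0,r_0,\mathcal E_0$ for the values at the left endpoint.

Apply Proposition 3 with $\ell=2\Lambda$, and put $B=\Omega\setminus G$. Let $X$ be the flow of $v$ with $X_0=\mathrm{id}$. For small $\varepsilon$, $X$ also satisfies part (a) of Proposition 3. Set
$$
Z=Y-X,\qquad\Theta=\int_0^\tau\|\partial_tZ\|_{H^1}^2\,dt<\infty.
$$

### 4.1. Limiting the speed of the deformation

When $\gamma<3/2$, the $H^1$ norm of a function does not control its $\rho$-weighted $L^2$ norm. We compensate by a Lipschitz truncation of $Z$ in time. Put $K=\Lambda/\varepsilon$, so that $\|K\|_{L^2(0,\tau)}\le1$.

**Lemma 4.** *There is a continuous map $\tilde Z$, vanishing for $t=0$ and for $y\in\Omega^c$, such that, with $A_t=\{y:\tilde Z(t,y)\ne Z(t,y)\}$,*
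$$
\operatorname{Lip}\tilde Z(t)\le\tfrac15,\qquad\|\tilde Z(t)\|_{H^1}^2\le\tau\Theta,\tag{4.4}
$$
$$
\int_0^\tau\Lambda^2|A_t|\,dt\le C\varepsilon^2\Theta,\qquad\int_0^\tau\|\partial_t\tilde Z\|_2^2\,dt\le C\Theta.\tag{4.5}
$$
*If $\gamma\ge3/2$, then $\tilde Z=Z$. If $\gamma<3/2$, then $|\partial_t\tilde Z|\le\sqrt3K$.*

**Proof.** The map $Z$ itself satisfies (4.4), which settles the case $\gamma\ge3/2$.

For $\gamma<3/2$, let $\Gamma(t)=\int_0^tK$ and define each component by
$$
\tilde Z_j(t,y)=\max\Big\{-\Gamma(t),\ \min_{0\le s\le\tau}\big[Z_j(s,y)+|\Gamma(t)-\Gamma(s)|\big]\Big\}.
$$
Then $\tilde Z_j(0,y)=0$ and $|\partial_t\tilde Z_j|\le K$. The operation $Z_j(\cdot,y)\mapsto\tilde Z_j(\cdot,y)$ fixes $0$ and is $1$-Lipschitz in the supremum norm. Hence
$$
|\tilde Z(t,y)|\le\int_0^\tau|\partial_tZ(s,y)|\,ds,\qquad
|\tilde Z(t,y)-\tilde Z(t,y')|\le\int_0^\tau|\partial_tZ(s,y)-\partial_tZ(s,y')|\,ds.
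$$
The Cauchy–Schwarz inequality and difference quotients give (4.4).

Fix $y$. If $|Z(t,y)-Z(s,y)|\le|\Gamma(t)-\Gamma(s)|$ for all $s$, then $\tilde Z(t,y)=Z(t,y)$. So every $t$ with $y\in A_t$ lies in a relatively open interval $I\subset[0,\tau]$ with $\int_IK<\int_I|\partial_tZ(s,y)|\,ds$. By (4.1) and the Cauchy–Schwarz inequality,
$$\int_IK^2\le C\int_I|\partial_tZ(s,y)|^2\,ds.$$
Every compact set of such times is covered by finitely many of these intervals, with overlap at most two. Summing, and integrating in $y$, gives $\int_0^\tau K^2|A_t|\,dt\le C\Theta$. This is the first bound in (4.5). The second follows because $\partial_t\tilde Z=\partial_tZ$ a.e. on $\{\tilde Z=Z\}$. ∎

### 4.2. The comparison velocity

Define
$$
\tilde Y=X+\tilde Z,\qquad\Psi_t=X_t\circ\tilde Y_t^{-1},\qquad\Psi'_t=X_t\circ Y_t^{-1},
$$
$$
U=v\circ\Psi,\qquad W=u-U,\qquad D=\int_0^\tau\|W\|_{H^1}^2\,dt.
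$$
All compositions are in the space variable.

Since $\operatorname{Lip}(\tilde Y_t-\mathrm{id})\le3/10$, both $\Psi_t$ and $\Psi_t'$ are $2$-bi-Lipschitz homeomorphisms of $\Omega$. They equal the identity at $t=0$. From $\Psi-\mathrm{id}=-\tilde Z\circ\tilde Y^{-1}$ and $\Psi'-\mathrm{id}=-Z\circ Y^{-1}$ we obtain
$$
\|\Psi_t-\mathrm{id}\|_{H^1}^2+\|\Psi'_t-\mathrm{id}\|_{H^1}^2\le C\tau\Theta.\tag{4.6}
$$

**Lemma 5.** *For small $\varepsilon$,*
$$|B|\le C\tau D,\qquad\Theta\le CD.\tag{4.7}$$

**Proof.** We have $|\nabla U|\le2\Lambda=\ell$, so $h\le|\nabla W|$ and $\delta\le D$. This proves the first bound. Also $\delta\le\bar E/\nu$, so $|G|\ge|\Omega|/2$ for small $\varepsilon$.

On $G$ we have
$$\partial_tZ=u\circ Y-v\circ X=W\circ Y+(U\circ Y-U\circ\tilde Y).$$
The last bracket has $W^{1,\infty}$ norm at most $C\Lambda$. It vanishes outside $A_t$, and so does its gradient a.e. Therefore, by (4.5),
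$$\int_0^\tau\!\!\int_G|\partial_tZ|^2+|\nabla\partial_tZ|^2\le CD+C\varepsilon^2\Theta.$$
For a.e. $y\in B$ and every $y'\in G$, estimates (3.2) and (3.3) for $Y$ and $X$ give
$$\int_0^\tau\big(|\partial_tZ|^2+|\nabla\partial_tZ|^2\big)(t,y)\,dt\le2\int_0^\tau|\partial_tZ(t,y')|^2\,dt+\frac C\tau.$$
Average over $y'\in G$ and integrate over $y\in B$. We find
$$\Theta\le CD+C\varepsilon^2\Theta+C|B|/\tau,$$
which proves the second bound for small $\varepsilon$. ∎

Finally, put $a=\dot v\circ\Psi$ and $c=\partial_t\tilde Z\circ\tilde Y^{-1}$. We have
$$U\circ\tilde Y=v\circ X,\qquad\partial_t(v\circ X)=\dot v\circ X,\qquad\partial_t\tilde Y=(U+c)\circ\tilde Y.$$
The chain rule gives
$$
\partial_tU+(U+c)\cdot\nabla U=a.\tag{4.8}
$$
To justify it, mollify $v\circ X$ and $\tilde Y$ in $(t,y)$. The mollified maps $\tilde Y_t$ are still uniformly bi-Lipschitz. Write the smooth identity in weak form in the variable $y$. One can then pass to the limit, because $v\circ X$ and $\tilde Y$ are continuous and belong to $H^1$ in space-time.

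## 5. Proof of Theorem 1

### 5.1. A bounded comparison density

Let $M=\sup|r|$ and $\hat z_0=z_0\mathbf 1_{\{|z_0|\le M+1\}}$. Where $|z_0|>M+1$ we have $|z_0-r_0|>1$. So (H2) gives
$$
\|z_0-\hat z_0\|_1+\|H(z_0)-H(\hat z_0)\|_1+\|\hat z_0-r_0\|_2^2\le C\mathcal E_0.\tag{5.1}
$$
Define $\sigma$ by $\sigma(t,Y(t,y))=\hat z_0(y)/J(t,y)$. Then $|\sigma|\le2M+2$. By (H1) and (3.4),
$$
\Big[\int H(\sigma)\Big]_0^t=-\int_0^t\!\!\int P(\sigma)\operatorname{div}b.\tag{5.2}
$$

Proposition 3(c) and conservation of mass give $\int_{Y_t(B)}|z(t)|=\int_B|z_0|$. Hence, for $t\in\mathcal T$,
$$
\|z(t)-\sigma(t)\|_1\le\|z_0-\hat z_0\|_1+2\int_B|\hat z_0|\le C\mathcal E_0+C\tau D.\tag{5.3}
$$
The left side is linear in $z-\sigma$, while $D$ is quadratic in $W$. This estimate replaces convexity of $H$.

Next, $(\sigma-r\circ\Psi')\circ Y=\hat z_0/\det\nabla Y-r_0/\det\nabla X$. Moreover, $\Psi=\Psi'$ outside $Y_t(A_t)$. Therefore
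$$
\|\sigma-r\circ\Psi'\|_2^2\le C(\mathcal E_0+\tau\Theta),\qquad
\|\sigma-r\circ\Psi\|_2^2\le C(\mathcal E_0+\tau\Theta+|A_t|).\tag{5.4}
$$

Choose $C_0$ exceeding by at least $1$ both the maximum and the Lipschitz constant of $H$ on $\{|z|\le2M+3\}$. Set
$$\mathcal H=H(z)-H(\sigma)+C_0|z-\sigma|,\qquad\Sigma_t=\{x:|z-\sigma|>1\}.$$
Then $\mathcal H\ge|z-\sigma|$ outside $\Sigma_t$, and $\mathcal H\ge1+H(z)$ on $\Sigma_t$. By (H1) and (H2),
$$
\min\{1,|z-\sigma|\}+|P(z)-P(\sigma)|+(1+\rho^\gamma)\mathbf 1_{\Sigma_t}\le C\mathcal H.\tag{5.5}
$$
Our relative energy and the total quantity to be estimated are
$$
\mathcal F(t)=\int\big(\tfrac12\rho|W|^2+\mathcal H\big)+\mathfrak d(t),\qquad
\mathcal N=\sup_{t\in\mathcal T\cap[0,\tau]}\mathcal F(t)+D+\mathcal E_0<\infty.
$$
We will show that $\mathcal N\le C\mathcal E_0$.

We first note that
$$
\int_0^\tau\!\!\int\rho|c|^2\le C\mathcal N.\tag{5.6}
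$$
If $\gamma\ge3/2$, the left side is at most $\int_0^\tau\|\rho\|_{3/2}\|c\|_6^2\le C\Theta$, and (4.7) applies.

If $\gamma<3/2$, split the integral. Outside $\Sigma_t$ the density $\rho$ is bounded, and (4.5) applies. On $\Sigma_t$ use $|c|\le\sqrt3K$, $\|K\|_{L^2}\le1$ and $\int_{\Sigma_t}\rho\le C\mathcal N$.

### 5.2. The function $U$ is an admissible test function

Write $\rho|w|=\rho^{\gamma/2}(\sqrt\rho|w|)^{2-\gamma}|w|^{\gamma-1}$. Hölder's inequality and $H^1\subset L^6$ give, for any measurable $\Sigma\subset\Omega$,
$$
\|\rho w\|_{L^{q'}(\Sigma)}\le C\Big(\int_\Sigma\rho^\gamma\Big)^{1/2}\|\sqrt\rho\,w\|_2^{2-\gamma}\|w\|_{H^1}^{\gamma-1}.\tag{5.7}
$$
Here primes denote conjugate exponents. We have $m'=2/(\gamma-1)$ and $q'\le\gamma$. It follows that
$$\rho,\ \rho u\in L^{m'}L^{q'}\cap L^\infty L^{2\gamma/(\gamma+1)}.$$
In both cases of Lemma 4, $c\in L^2L^{2\gamma'}$. So (4.8) shows that
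$$\partial_tU\in L^mL^q+L^1L^{2\gamma'},$$
and this space pairs with the preceding one. Also, $U$ is continuous, vanishes on $\partial\Omega$, and satisfies $|\nabla U|\le2\Lambda$.

Replace each component $U_j$ by $\operatorname{sgn}(U_j)(|U_j|-\eta)_+$, which has compact support in $[0,\tau]\times\Omega$. Reflect in time and mollify. A diagonal choice gives smooth, compactly supported $U^n$ such that:

- $U^n\to U$ uniformly;
- $\partial_tU^n\to\partial_tU$ in $L^mL^q+L^1L^{2\gamma'}$;
- $\nabla U^n\to\nabla U$ a.e., and $|\nabla U^n|\le\Lambda_n(t)$ for a sequence $\Lambda_n$ that converges in $L^2(0,\tau)$.

Since $\rho|u|^2$ and $P(z)$ belong to $L^\infty L^1$, dominated convergence allows $\varphi=U$ in (2.5) and $\phi=\frac12|U|^2$ in (2.3). Combining the results with (4.3) and (4.8), we obtain
$$
\begin{aligned}
&\Big[\int\big(\tfrac12\rho|W|^2+H(z)\big)+\mathfrak d\Big]_0^t+\int_0^t\!\!\int\mathbb S(z,\nabla u):\nabla W\\
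&\qquad=-\int_0^t\!\!\int\rho W\cdot\big(a+(W-c)\cdot\nabla U\big)-\int_0^t\!\!\int P(z)\operatorname{div}U.
\end{aligned}\tag{5.8}
$$

### 5.3. The reference equation

For a.e. $t$, test the momentum equation in (2.6) with $W\circ\Psi^{-1}\in V$ and change variables:
$$
\int|r\circ\Psi|\det\nabla\Psi\;a\cdot W+\Big(\big(\mathbb S(r,\nabla v)-P(r)\mathbb I\big)\circ\Psi\ \operatorname{cof}\nabla\Psi\Big):\nabla W=0.
$$
Subtract this identity from
$$\mathcal R(t):=\int|\sigma|\,a\cdot W+\mathbb S(\sigma,\nabla U):\nabla W-P(\sigma)\operatorname{div}W.$$
The functions $\sigma$, $r$ and $\nabla\Psi$ are bounded, $\nabla U=(\nabla v\circ\Psi)\nabla\Psi$, and $\|a\|_3\le C\Lambda$. Hence
$$|\mathcal R(t)|\le C\Lambda\big(\|\nabla\Psi-\mathbb I\|_2+\|\sigma-r\circ\Psi\|_2\big)\|W\|_{H^1}.$$
By (4.2), (4.5)–(4.7) and (5.4),
$$
\int_0^\tau|\mathcal R|\,dt\le C\big(\varepsilon^2(\mathcal E_0+\Theta)\big)^{1/2}D^{1/2}\le C\varepsilon\mathcal N.\tag{5.9}
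$$

### 5.4. Closing the estimate

Subtract (5.2) from (5.8) and use the definition of $\mathcal R$:
$$
\begin{aligned}
&\Big[\int\big(\tfrac12\rho|W|^2+H(z)-H(\sigma)\big)+\mathfrak d\Big]_0^t+\int_0^t\!\!\int\mathbb S(z,\nabla W):\nabla W\\
&\qquad=\int_0^t\!\!\int(T_1+\dots+T_5)-\int_0^t\mathcal R,
\end{aligned}\tag{5.10}
$$
where
$$
\begin{aligned}
T_1&=\big(\mathbb S(\sigma,\nabla U)-\mathbb S(z,\nabla U)\big):\nabla W,&
T_2&=(|\sigma|-\rho)\,a\cdot W,\\
T_3&=-\rho W\cdot\big((W-c)\cdot\nabla U\big),&
T_4&=(P(\sigma)-P(z))\operatorname{div}U,\\
T_5&=P(\sigma)\operatorname{div}(b-u).
\end{aligned}
$$
We claim that $\int_0^\tau\!\int|T_j|\le C\varepsilon\mathcal N$ for each $j$.

*The term $T_1$.* By (5.5), $\|\min\{1,|z-\sigma|\}\|_2^2\le C\mathcal N$. So (H3) gives
$$\iint|T_1|\le C\mathcal N^{1/2}\int_0^\tau\Lambda\|\nabla W\|_2\le C\varepsilon\mathcal N.$$

*The term $T_2$.* We have $\big||\sigma|-\rho\big|\le C\min\{1,|z-\sigma|\}+\rho\mathbf 1_{\Sigma_t}$. The first part contributes at most
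$$C\mathcal N^{1/2}\int_0^\tau\|a\|_3\|W\|_6\le C\varepsilon\mathcal N.$$
By (5.5) and (5.7), the second part contributes at most
$$C\|a\|_{L^mL^q}\,\mathcal N^{1/2}\,\mathcal N^{(2-\gamma)/2}\,D^{(\gamma-1)/2}\le C\varepsilon\mathcal N.$$

*The term $T_3$.* By (5.6),
$$\iint|T_3|\le C\int_0^\tau\Lambda\big(\mathcal N+\mathcal N^{1/2}\|\sqrt\rho\,c\|_2\big)\le C\varepsilon\mathcal N.$$

*The term $T_4$.* By (5.5), $\iint|T_4|\le C\mathcal N\int_0^\tau\Lambda\le C\varepsilon\mathcal N$.

*The term $T_5$.* By (3.4), $T_5=0$ a.e. outside $Y_t(B)$. On $Y_t(B)$, use (3.3) for $\nabla b$, and $|\nabla u|\le2\Lambda+|\nabla W|$. With (4.7) this gives
$$\iint|T_5|\le C|B|+C(\tau|B|D)^{1/2}\le C\tau D\le C\varepsilon\mathcal N.$$

This proves the claim. By (5.1), the initial term in (5.10) is at most $C\mathcal E_0$. Add $C_0$ times (5.3) to (5.10), and use (H3) and (5.9):
$$
\mathcal F(t)+\nu\int_0^t\|\nabla W\|_2^2\le C\mathcal E_0+C\varepsilon\mathcal N.
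$$

It remains to control the full $H^1$ norm. We have
$$\|W\|_{H^1}^2\le C\big(\|\nabla W\|_2^2+\|\sqrt\rho\,W\|_2^2\big).$$
On a bounded domain this is Poincaré's inequality. On the torus, the lower bound on the mass and the bound on $\|\rho\|_\gamma$ give a lower bound on the measure of $\{\rho\ge1/(2\bar E)\}$, and Poincaré's inequality applies again.

We conclude that $\mathcal N\le C\mathcal E_0+C\varepsilon\mathcal N$. We now fix $\varepsilon$ small, which also fixes $\tau_*$, and obtain
$$
\mathcal N+\Theta\le C\mathcal E_0.\tag{5.11}
$$

### 5.5. Removing the deformation

For $f\in L^2(\Omega)$ and $s\ge0$ define
$$\omega_f(s)=\sup\|f\circ\Phi-f\|_2^2,$$
where $\Phi$ ranges over the $2$-bi-Lipschitz homeomorphisms of $\Omega$ with $\|\Phi-\mathrm{id}\|_{H^1}^2\le s$. The map $f\mapsto\omega_f(s)^{1/2}$ is a seminorm, bounded by $C\|f\|_2$ uniformly in $s$.

For $f\in W^{1,3}(\Omega)$, apply (3.1) to a Sobolev extension of $f$. This gives $\|f\circ\Phi-f\|_2\le C\|f\|_{W^{1,3}}\|\Phi-\mathrm{id}\|_6$, and hence
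$$
\omega_f(s)\le C\|f\|_{W^{1,3}}^2\,s.\tag{5.12}
$$
By density, $\omega_f(s)\to0$ as $s\to0$, uniformly for $f$ in compact subsets of $L^2$. Since $r,v\in C([0,T];L^2)$ and $\nabla v\in L^2L^2$, the function
$$
\omega_0(s)=\sup_{t\in[0,T]}\big(\omega_{r(t)}(s)+\omega_{v(t)}(s)\big)+\int_0^T\omega_{\nabla v(t)}(s)\,dt
$$
satisfies $\omega_0(0)=\omega_0(0+)=0$. Under the additional regularity in Theorem 1, (5.12) gives $\omega_0(s)\le Cs$.

Outside $\Sigma_t$, both $\rho$ and $H(z)$ are bounded. On $\Sigma_t$, we have $1+H(z)+\rho|U-v|^2\le C\mathcal H$, because $v$ is bounded. Hence
$$\mathcal E(t)\le C\big(\mathcal F(t)+\|v\circ\Psi-v\|_2^2+\|\sigma-r\circ\Psi'\|_2^2+\|r\circ\Psi'-r\|_2^2\big).$$
Also,
$$|\nabla U-\nabla v|\le\Lambda|\nabla\Psi-\mathbb I|+|\nabla v\circ\Psi-\nabla v|.$$
Using (4.6), (5.4) and (5.11), we conclude that
$$
\sup_{t\in\mathcal T\cap[0,\tau]}\mathcal E(t)+\int_0^\tau\|u-v\|_{H^1}^2\le\omega_1(\mathcal E_0),\qquad\omega_1(s):=Cs+C\omega_0(Cs),
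$$
where we may take $C\ge1$.

Divide the original interval $[0,T]$ into at most $n=\lceil2T/\tau_*\rceil+1$ intervals of length at most $\tau_*$, with left endpoints in $\mathcal T$. Iterating the last estimate proves (2.8), with $\omega$ equal to $n+1$ times the $n$-th iterate of $\omega_1$. If $\omega_0(s)\le Cs$, then $\omega(s)\le Cs$. ∎

## 6. The bi-fluid system

### 6.1. Proof of Corollary 2

*The structural hypotheses.* Write $(z_1,z_2)=(R,Q)$ and $(\gamma_1,\gamma_2)=(\gamma^+,\gamma^-)$. The following computation works for any number of phases.

For $z\ne0$, the closure in (1.1) determines $P>0$ smoothly through
$$\sum_i\alpha_i=1,\qquad\alpha_i=z_iP^{-1/\gamma_i}.$$
The internal energy is $H=P\sum_i\alpha_i/(\gamma_i-1)$. Since $P\le\max_i|z|^{\gamma_i}$, both functions extend continuously by zero to $z=0$. Differentiation gives
$$
\partial_iP=\frac{P^{1-1/\gamma_i}}{\sum_j\alpha_j/\gamma_j},\qquad
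\partial_iH=\frac{\gamma_i}{\gamma_i-1}P^{1-1/\gamma_i}.
$$
These derivatives are bounded on bounded sets, and $z\cdot\nabla H-H=P$. This proves (H1).

The functions $H$ and $P$ are comparable, and $z_i^{\gamma_i}\le P$. This proves (H2) with the stated exponents, for $\mathcal O=[0,\infty)^2$ and $\mathcal O=\{Q\le\bar aR\}$ respectively. Hypothesis (H3) holds for the Newtonian stress.

*Solutions in the class (2.9).* Let $\gamma\ge3/2$, so that $3\le q\le6$. The trace embedding gives $v\in C([0,T];C^1(\overline\Omega))$. Everything required in Theorem 1 is then immediate, except $\dot v\in L^mL^q$ when $q_0<q$.

In that case $q_0<6$, so $p_0>4$. Since $2/m+3/q=2$, interpolation with $L^2L^3$ shows that it suffices to prove $\partial_tv\in L^{4/3}L^6$.

The continuity equations give $\partial_t|r|,\ \partial_tP(r)\in L^\infty L^3$. Let $w(t)=(v(t+\eta)-v(t))/\eta$. Take the time difference quotient of the momentum equation and test it with $w$. Hölder's inequality with exponents $3,2,6$ gives
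$$
\frac12\frac d{dt}\int|r||w|^2+\nu\|\nabla w\|_2^2\le C\big(1+\|w\|_2+\|\partial_tv(t+\eta)\|_2\big)\|\nabla w\|_2.
$$
Choose $\vartheta$ with $2/p_0<\vartheta<1/2$. Apply Young's inequality, multiply by $t^\vartheta$, and integrate.

The resulting term $\int t^{\vartheta-1}\|w\|_2^2\,dt$ is bounded uniformly in $\eta$, because $w$ is bounded in $L^{p_0}L^2$ and $\vartheta>2/p_0$. Letting $\eta\to0$ gives $t^{\vartheta/2}\partial_tv\in L^2H^1_0$. Since $t^{-\vartheta/2}\in L^4(0,T)$, we obtain $\partial_tv\in L^{4/3}L^6$. ∎

### 6.2. Comparison with [1]

The weak solutions constructed in [2] have $\gamma^+\ge9/5$, $Q\le\bar aR$ and $R,Q\in L^2L^2$. They are therefore weak solutions in our sense, with $\gamma\ge9/5$. So Corollary 2 contains [1, Theorem 2.1].

It also contains the stability estimate [1, Theorem 5.1]. Let $\tilde\alpha$ and $\tilde P$ be the volume fraction and pressure of a reference solution that stays away from vacuum. The non-kinetic part of the relative entropy density in [1] is comparable to
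$$(\alpha-\tilde\alpha)^2+\min\{|P-\tilde P|,|P-\tilde P|^2\}.$$
This is comparable to $\min\{1,|z-r|^2\}(1+H(z))$. Indeed, the map $(\alpha,P)\mapsto(R,Q)$ is bi-Lipschitz for $P\in[\frac12\inf\tilde P,\,2\sup\tilde P]$, and outside this range both expressions are comparable to $1+P$.

### 6.3. Lipschitz solutions with rough densities

The following example uses the classical effective flux in one dimension.

**Proposition 6.** *Consider (1.1) on $\mathbb T^3$ and put $\nu_*=2\mu+\lambda$. Let $r_0=(R_0,Q_0)(x_1)$ be nonnegative, bounded and measurable, with $\rho_0=R_0+Q_0$ bounded away from zero. Let $v_0=w_0(x_1)e_1$, where*
$$F_0:=\nu_*w_0'-P(r_0)\in H^1(\mathbb T).$$
*Then a Lipschitz solution with these data exists on some interval $[0,T]$. Every three-dimensional weak solution with the same data coincides with it on this interval.*

Every such $r_0$ admits a compatible velocity: take $F_0=-\int_{\mathbb T}P(r_0)$.

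**Proof.** Put
$$f(y,J,F)=\frac J{\nu_*}\big(F+P(r_0(y)/J)\big).$$
This function is smooth in $(J,F)\in[\frac12,2]\times\mathbb R$, with local bounds that are uniform in $y$. We solve
$$
J_t=f,\qquad F_t-\nu_*(F_y/\rho_0)_y=(1-J)F_t-\nu_*f\,\partial_Jf,\qquad(J,F)(0)=(1,F_0).\tag{6.1}
$$
The operator $-\partial_y(\rho_0^{-1}\partial_y)$ is self-adjoint and nonnegative on $L^2(\mathbb T)$, with form domain $H^1$. So the linear equation for $F$ with a source in $L^2L^2$ is solvable in
$$\mathcal X=H^1(0,T;L^2)\cap C([0,T];H^1),$$
with a bound that is uniform for $T\le1$.

Let $F$ lie in a fixed ball of $\mathcal X\subset L^\infty$. For small $T$, the first equation in (6.1) gives $\|J-1\|_\infty\le CT$, and $J$ depends on $F$ with Lipschitz constant $CT$. The right side of the second equation then has size and Lipschitz constant $O(\sqrt T)$ in $L^2L^2$. The contraction principle gives a solution for small $T$.

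The second equation in (6.1) says that $\partial_t[f(y,J,F)]=(F_y/\rho_0)_y$. Hence
$$F_y/\rho_0\in L^\infty L^2\cap L^2H^1\subset L^3L^3\cap L^2L^\infty.$$
Define $w=w_0+\int_0^tF_y/\rho_0$ and $x_1=y+\int_0^tw$. Then $w_y=f=J_t$ and $\partial_yx_1=J$.

In the variable $x_1$, set $r=r_0/J$ and $v=we_1$. The continuity equations hold. The momentum equation holds because $\nu_*\partial_{x_1}w-P(r)=F$ and $|r|\dot v=\partial_{x_1}F\,e_1$. Finally, $\nabla v$ is bounded and $\dot v=(F_y/\rho_0)e_1$, so (2.7) holds. Theorem 1 gives the last assertion. ∎

### 6.4. Linear stability fails for discontinuous densities

On $\mathbb T^3$, let $\chi$ be the indicator function of $\{0<x_1<1/2\}$. Then $r=(\chi,1-\chi)$, $v=0$ is a Lipschitz solution of (1.1) with $P=1$. The pair
$$z(t,x)=r(x-\eta te_1),\qquad u=\eta e_1$$
is a weak solution. For $0<\eta t\le1/2$,
$$\mathcal E(0)=\eta^2/2,\qquad\mathcal E(t)\ge2\eta t.$$
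So no estimate $\mathcal E(t)\le C\mathcal E(0)$ holds as $\eta\to0$. A nonlinear modulus in (2.8) is therefore necessary for discontinuous densities.
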